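\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\P}{{\mathbb{P}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\F}{{\mathcal{F}}}
\renewcommand{\H}{{\mathcal{H}}}
\newcommand{\G}{{\mathcal{G}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\Ev}{{\mathcal{E}}}
\newcommand{\one}{{\mathbf{1}}}
\DeclareMathOperator{\mis}{mis}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pb}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{On the Order of Rainbow Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Closing the logarithmic gap in a theorem of Han and Yuan, we determine the rainbow threshold of every increasing family, for every admissible number of colors, up to a universal constant factor. The answer is the threshold of an explicit uncolored event.
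It follows that for spanning structures with linearly many edges, such as clique factors, the rainbow threshold has the same order as the ordinary one, even when there are only as many colors as edges.
\end{abstract}
\maketitle

\section{Introduction}

The theorems of Frankston, Kahn, Narayanan, and Park~\cite{FKNP} and of Park and Pham~\cite{PP} locate the threshold of any increasing family up to a logarithmic factor.
Bell, Frieze, and Marbach~\cite{BFM} and Han and Yuan~\cite{HY} developed analogues in which the elements are randomly colored and the target must be rainbow.
In this paper we find, up to a constant factor, what the colors cost.

\subsection{Thresholds}
Let $X$ be a finite set. Throughout, $\F\subseteq 2^X$ is an increasing family other than $\emptyset$ and $2^X$, the hypergraph of its minimal members is $\H_\F$, and $\ell(\F)$ is the largest size of an edge of $\H_\F$. We write $\langle\H\rangle$ for the increasing family generated by $\H$. Logarithms are natural.

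Give the elements $x\in X$ independent \emph{weights} $U_x$, uniform on $[0,1]$, and put $X_p:=\{x:U_x\le p\}$ for $p>0$. For $p\le1$ this is the binomial random subset of $X$, and we denote its law by $\mu_p$.
The \emph{threshold} $p_c(\F)$ is defined by $\mu_{p_c}(\F)=1/2$.
The family $\F$ is \emph{$p$-small} if $\F\subseteq\langle\G\rangle$ for some $\G$ with $\sum_{S\in\G}p^{|S|}\le1/2$, and the \emph{expectation-threshold} $q(\F)$ is the largest such $p$. Allowing fractional covers gives Talagrand's \emph{fractional expectation-threshold} $q_f(\F)$~\cite{T10}, and $q(\F)\le q_f(\F)\le p_c(\F)$.

\begin{thm}[\cite{PP}]\label{thm:PP}
There is an absolute constant $K$ such that $p_c(\F)\le Kq(\F)\log(2\ell(\F))$ for every $\F$.
\end{thm}

\subsection{Rainbow Thresholds}
Let $k\ge\ell(\F)$, and color the elements of $X$ independently and uniformly from $[k]$. A set is \emph{rainbow} if its elements have distinct colors. Let $R_k(p)$ be the probability that $X_p$ contains a rainbow edge of $\H_\F$. The \emph{rainbow threshold} $p_c^k(\F)$ is the least $p\le 1$ with $R_k(p)\ge1/2$, or $1$ if there is no such $p$. Clearly $p_c(\F)\le p_c^k(\F)$.

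Removing a hypothesis from the result of~\cite{BFM}, Han and Yuan proved the following.

\begin{thm}[\cite{HY}]\label{thm:HY}
There is an absolute constant $K$ such that for every $\F$ and $k\ge\ell(\F)$,
\[
q_f(\F)\le p_c^k(\F)\le Kq_f(\F)\log(2\ell(\F)).
\]
\end{thm}

They also obtained smaller losses under stronger spread conditions, and observed that Talagrand's conjecture $q_f=O(q)$ would allow $q$ in place of $q_f$. A proof of that conjecture appears in a recent preprint of OpenAI~\cite{OAI}; we do not use it.
Other results compare $p_c^k$ with $p_c$ directly. For targets of size $\ell$, the coupling of Ferber and Krivelevich~\cite{FeKr} loses a factor $k/(k-\ell+1)$ (see also~\cite{AHPT1,KLS}). Aigner-Horev, Hefetz, Person, and Trushkin~\cite{AHPT2} used the work of Han and Yuan to lose only a factor $O(\log\ell)$ when $k=\ell$.

For $k=\ell$ all these general bounds leave a logarithmic gap, and the truth need not be at either end of it. This suggests the following problem.

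\begin{pb}
Determine $p_c^k(\F)$ up to a universal constant factor, for all $\F$ and all $k\ge\ell(\F)$, without reference to colors.
\end{pb}

Our answer uses the increasing function $\phi(s):=s/\log(e/s)$ on $(0,1]$.

\begin{defn}
A set $E\subseteq X$ with $|E|\le k$ is \emph{$(p,k)$-light} if
\[
|E\setminus X_{p\phi(m/k)}|\le k-m\qquad\text{for all integers $m$ with }\sqrt k\le m\le k.
\]
Let $L_k(p)$ be the probability that some edge of $\H_\F$ is $(p,k)$-light. Let $p_k^*(\F)$ be the least $p\le1$ with $L_k(p)\ge1/2$, or $1$ if there is no such $p$.
\end{defn}

The case $m=k$ says that $E\subseteq X_p$. If $|E|=k$, the definition asks that the $m$-th smallest weight in $E$ be at most
\[
\frac{pm}{k\log(ek/m)}.
\]
For an edge of $X_p$ chosen without looking further at the weights, this weight is about $pm/k$. Our main result says that the factor $\log(ek/m)$ is the whole price of being rainbow.

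\begin{thm}\label{main}
There is an absolute constant $K$ such that for every finite $X$, every $\F\subseteq 2^X$, and every $k\ge\ell(\F)$,
\[
p_k^*(\F)/K\le p_c^k(\F)\le Kp_k^*(\F).
\]
Moreover, for all $0<p\le1/K$,
\[
R_k(Kp)\ge L_k(p)-o_{k\to\infty}(1)\quad\text{and}\quad L_k(Kp)\ge R_k(p)-o_{k\to\infty}(1),
\]
where the error terms depend only on $k$.
\end{thm}

Theorem~\ref{main} gives the following explicit bounds.

\begin{cor}\label{cor:explicit}
There is an absolute constant $K$ such that for every $\F$ and $k\ge\ell=\ell(\F)$,
\[
p_c^k(\F)\le K\min\left\{q(\F)\log(2\ell),\ p_c(\F)\log\frac{ek}{k-\ell+1}\right\}.
\]
\end{cor}

The first bound contains Theorem~\ref{thm:HY} and its version for $q$. The second replaces the loss in~\cite{FeKr} by its logarithm. By the coupon collector problem, it is tight for all $k\ge\ell$ when $X$ is large and $\F$ consists of all sets of size at least $\ell$.

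\subsection{Spanning structures}
A spanning subgraph has to reach every vertex, much as a rainbow set of size $k$ has to reach every color. We show that the first requirement pays for the second.

Call a hypergraph on $X$ \emph{$(n,r)$-spanning} if there are \emph{blocks} $B_1,\dots,B_n\subseteq X$ such that each element lies in at most $r$ blocks and each edge meets every block.

\begin{thm}\label{thm:span}
For every $r\ge1$ there is a constant $K_r$ such that the following holds. Suppose that $\H_\F$ is $(n,r)$-spanning and $k\ge\ell=\ell(\F)$. Then
\[
p_c(\F)\le p_c^k(\F)\le K_r\frac{\ell}{n}\,p_c(\F).
\]
Moreover, if $K_r\ell p/n\le1$, then $R_k(K_r\ell p/n)\ge\mu_p(\F)-o_{n\to\infty}(1)$, where the error term depends only on $n$ and $r$.
\end{thm}

Theorem~\ref{thm:span} has no spread hypothesis, and it applies even when $p_c(\F)$ is unknown.

\subsection{Applications}
We give two applications of Theorem~\ref{thm:span}. For a (hyper)graph $G$, let $G_p$ be obtained by keeping each edge independently with probability $p$.

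\begin{thm}\label{thm:graphs}
Let $G$ be an $r$-uniform hypergraph on $n$ vertices, and let $\H$ be a family of spanning subgraphs of $G$, each with at most $\ell$ edges and no isolated vertices. Suppose that $G_p$ contains a member of $\H$ with probability $\alpha$, and that $p':=K_r\ell p/n\le1$. If the edges of $G$ are colored independently and uniformly with $k\ge\ell$ colors, then $G_{p'}$ contains a rainbow member of $\H$ with probability at least $\alpha-o_{n\to\infty}(1)$.
\end{thm}

So for every graph $H$ on $n$ vertices with $O(n)$ edges and no isolated vertices, the rainbow threshold in $G(n,p)$ with exactly $e(H)$ colors has the same order as the ordinary threshold. This covers all spanning trees, all spanning planar graphs without isolated vertices, and $F$-factors for every fixed $F$ without isolated vertices. Such statements were known in special cases, for instance for perfect matchings and Hamilton cycles~\cite{BaFr}, bounded-degree trees~\cite{BFM}, and powers of Hamilton cycles~\cite{HY}. We show in Section~\ref{sec:appl} that the factor $\ell/n$ is needed, even for copies of a single graph in $G(n,p)$.

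Our second application settles a problem raised in the concluding remarks of~\cite{HY}.

\begin{thm}\label{thm:cliques}
For every $s\ge3$ there is a constant $C$ such that the following holds. Let $s\mid n$, $k\ge(s-1)n/2$, and $p\ge Cn^{-2/s}(\log n)^{1/\binom s2}$. If the edges of $G(n,p)$ are colored independently and uniformly with $k$ colors, then with probability $1-o_{n\to\infty}(1)$ there is a rainbow $K_s$-factor.
\end{thm}

The number of colors and the order of $p$ are best possible. Earlier results needed either $\varepsilon n$ extra colors or $p\ge Cn^{-2/s}\log n$; see~\cite[Table 1]{AHPT1}.

\subsection{Uniform versions}
Everything above follows from two statements about $k$-uniform hypergraphs $\H$. In them, $R_k$ and $L_k$ refer to $\langle\H\rangle$.

\begin{thm}\label{thm:up}
There is an absolute constant $K$ such that if $\H$ is $k$-uniform and $0<p\le1/K$, then $R_k(Kp)\ge L_k(p)-o_{k\to\infty}(1)$.
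\end{thm}

\begin{thm}\label{thm:down}
For every $r\ge1$ there is a constant $C_r$ such that if $\H$ is $k$-uniform and $(n,r)$-spanning and $0<p\le2^{-r}$, then $L_k(C_rkp/n)\ge\mu_p(\langle\H\rangle)-o_{n\to\infty}(1)$.
\end{thm}

Both proofs optimize a score that trades elements of small weight against missing colors (or blocks), and apply this at a sequence of scales. Theorem~\ref{thm:up} works from large scales to small ones and turns small weights into colors. Theorem~\ref{thm:down} goes the other way. The same random colors (or subsets of blocks) are reused at every scale, which is why the number of scales does not appear in the bounds.

\medskip
We prove Theorem~\ref{thm:up} in Section~\ref{sec:up} and Theorem~\ref{thm:down} in Section~\ref{sec:down}. Theorem~\ref{main}, Corollary~\ref{cor:explicit}, and Theorem~\ref{thm:span} are deduced in Section~\ref{sec:main}. Section~\ref{sec:appl} contains the applications, and Section~\ref{sec:rem} some open problems. A routine matching lemma is proved in the appendix. We often use Chernoff's bound in the following form: a binomial variable with mean $M$ is at most $M/2$ with probability at most $e^{-M/8}$.

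\section{Proof of Theorem~\ref{thm:up}}\label{sec:up}

We need three lemmas. The first is McDiarmid's coupling~\cite{McD} for arbitrary lists of colors; special cases appear in~\cite{FeKr,HY,KLS}.

\begin{lem}\label{lem:lists}
Let $0<p\le1$, and let $Q_x$, $x\in X$, be independent random subsets of $[k]$ with $\P[i\in Q_x]\le p/k$ for all $x$ and $i$. Then the probability that the elements $x$ of some edge can be given distinct colors from their lists $Q_x$ is at most $R_k(p)$.
\end{lem}

\begin{proof}
One at a time, replace each list by a list that is a uniformly random singleton with probability $p$ and is empty otherwise. When replacing $Q_x$, condition on all other lists. If a suitable edge avoiding $x$ exists, then $Q_x$ is irrelevant. If not, there is a set $I\subseteq[k]$ such that a suitable edge exists exactly when $Q_x\cap I\ne\emptyset$. This has probability at most $p|I|/k$ before the replacement and exactly $p|I|/k$ after it. So the probability of success never decreases, and at the end it is $R_k(p)$.
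\end{proof}

The second lemma is the main step.

\begin{lem}\label{lem:exchange}
Let $\G$ be a family of subsets of a finite set $Z$. Let $a>0$, let $m,h,t$ be positive integers with $h\le t$, and put $\beta:=m/(a+h)$. Give each element of $Z$ independently one of the tags $1,\dots,t,\star$, with probabilities proportional to $1,\dots,1,a$. For $S\subseteq Z$, let $y(S)$ be the number of stars in $S$, and let $\mis(S)$ be the number of tags in $[t]$ that do not appear on $S$. Then the probability that
\begin{itemize}
\item[(i)] some $S\in\G$ has $y(S)\ge m$ and $\mis(S)\le a/12$, and
\item[(ii)] every $S\in\G$ has $\mis(S)\ge h$
\end{itemize}
both hold is at most $(11te^{-\beta/4}/h)^h$.
\end{lem}

\begin{proof}
Define the score
\[
v(S):=\min\{y(S),m\}-6\beta\mis(S).
\]
If (i) and (ii) hold, then some maximizer of $v$ on $\G$ misses all tags in some $h$-set $I\subseteq[t]$. Fix $I$. We bound the probability that (i) holds and some maximizer misses all of $I$.

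Form the \emph{merged} tagging by turning every tag in $I$ into a star. Let $y'$, $\mis'$, $v'$ be the corresponding functions, where $\mis'$ counts missing tags in $[t]\setminus I$. Since $y'\ge y$ and $\mis'\le\mis$, (i) implies $\max_\G v'\ge m-\beta a/2\ge m/2$.

Condition on a merged tagging with $\max_\G v'\ge m/2$. Choose a maximizer $S'$ of $v'$ and a set $T$ of $\min\{y'(S'),m\}$ of its stars, so that $m/2\le|T|\le m$. The original tags on $T$ are independent, and each equals any given $i\in I$ with probability $1/(a+h)$. Let $\xi$ be the number of elements of $T$ whose original tag is in $I$, and let $\zeta$ be the number of distinct tags of $I$ appearing on $T$. Then
\[
v(S')\ge v'(S')-\xi-6\beta(h-\zeta).
\]
On the other hand, any $S\in\G$ that misses all of $I$ has
\[
v(S)=v'(S)-6\beta h\le v'(S')-6\beta h.
\]
So no such $S$ is a maximizer of $v$ if $\xi<6\beta\zeta$, and in particular if $\zeta>h/2$ and $\xi<3\beta h$.

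A union bound over sets of $\lceil h/2\rceil$ tags gives $\P[\zeta\le h/2]\le2^he^{-\beta h/4}$. Also
\[
\P[\xi\ge3\beta h]\le2^{-3\beta h}\,\E[2^\xi]\le2^{-3\beta h}e^{\beta h}\le e^{-\beta h}.
\]
Summing over $I$, the probability in the lemma is at most $\binom th2^{h+1}e^{-\beta h/4}\le(4et/h)^he^{-\beta h/4}$.
\end{proof}

The third lemma, a variant of Walkup's theorem~\cite{Wal}, is proved in the appendix.

\begin{lem}\label{lem:match}
For every $\delta\in(0,1]$ there is an integer $D$ such that the following holds. Let $T\subseteq E$ with $|E|=k$ and $|T|\ge\delta k$. Let each $x\in E$ pick $D$ elements of $[k]$, and let each $i\in[k]$ pick $D$ elements of $T$, with all picks independent and uniform. Join $x$ to $i$ if either picked the other. Then this bipartite graph has a perfect matching with probability at least $1-4/k$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:up}]
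We may assume that $k$ is large and $p\le1/2$. Let $J$ be the integer with $2^J\le\frac13\log k<2^{J+1}$, and for $0\le j\le J$ put $\sigma_j:=\exp(-2^j)\ge k^{-1/3}$. Give each $x\in X$ an independent \emph{mark}, equal to $j\ge0$ with probability $2^{-j-1}$. Let $Y_j$ be the set of elements of $X_{p\phi(\sigma_j)}$ with mark $j$. Put $t:=\lceil10^{-6}k\rceil$ and $\pi:=512p/k$, and let
\[
W_s:=X_{p+s\pi}\setminus X_{p+(s-1)\pi}\qquad(s\in[t]).
\]
The sets $Y_j$ and $W_s$ are pairwise disjoint subsets of $X_{2p}$. Write $\mis(E)$ for the number of $s\in[t]$ with $E\cap W_s=\emptyset$. Define
\[
a_j:=\frac{\sigma_jk}{2^{j+10}(1+2^j)},\qquad m_j:=\left\lceil\frac{\sigma_jk}{2^{j+3}}\right\rceil,\qquad d_j:=t\exp(4-2^{j+2}).
\]
An element lies in $W_s$ with probability $\pi$, and in $Y_j$ with probability $a_j\pi$. We have $d_0=t$ and $d_{J+1}\le e^4tk^{-4/3}<1$. Moreover, for $0\le j\le J$,
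\begin{equation}\label{eq:params}
a_j\ge2,\qquad a_j\ge12d_j,\qquad m_j\ge2^{j+7}a_j.
\end{equation}
For the middle inequality, note that $a_j/d_j$ increases with $j$ and $a_0/d_0=k/(2^{11}et)>12$.

For $0\le j\le J+1$, let $\Ev_j$ be the event that some edge $E\subseteq X_{2p}$ satisfies
\[
\mis(E)\le d_j\quad\text{and}\quad|E\cap Y_i|\ge m_i\ \text{ for all } j\le i\le J.
\]
A $(p,k)$-light edge has at least $\lfloor\sigma_jk\rfloor$ elements in $X_{p\phi(\sigma_j)}$ for every $j\le J$. The marks are independent of the weights, so Chernoff's bound gives $\P[\Ev_0]\ge L_k(p)-o(1)$.

We claim that $\P[\Ev_j\setminus\Ev_{j+1}]\le k^{-1/2}$ for $0\le j\le J$. Condition on $X_{2p}$, on the sets $Y_i$ with $i>j$, and on $Z:=Y_j\cup W_1\cup\dots\cup W_t$. The partition of $Z$ into $W_1,\dots,W_t,Y_j$ is then a tagging as in Lemma~\ref{lem:exchange} with $a=a_j$. Apply that lemma with $m=m_j$, $h=\lfloor d_{j+1}\rfloor+1$, and
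\[
\G:=\{E\cap Z:\ E\in\H,\ E\subseteq X_{2p},\ |E\cap Y_i|\ge m_i\text{ for all }j<i\le J\}.
\]
By~\eqref{eq:params}, the event $\Ev_j\setminus\Ev_{j+1}$ implies (i) and (ii). Also $h\le\min\{t,a_j\}$, so $\beta\ge2^{j+6}$, and $t/h\le\exp(2^{j+3}-4)$. Therefore
\[
\P[\Ev_j\setminus\Ev_{j+1}]\le\exp(-2^{j+3}h).
\]
If $2^{j+3}\ge\frac12\log k$, this is at most $k^{-1/2}$. Otherwise $h\ge t/\sqrt k$, and the same bound holds. This proves the claim, and hence $\P[\Ev_{J+1}]\ge L_k(p)-o(1)$.

On $\Ev_{J+1}$, choose an edge $E\subseteq X_{2p}$ and elements $x_s\in E\cap W_s$ for all $s\in[t]$. These elements are distinct. Take $D$ from Lemma~\ref{lem:match} with $\delta=10^{-6}$. Using new randomness, let each $x\in X_{2p}$ pick $D$ colors from $[k]$, and let each color pick $D$ indices from $[t]$. For $x\in X_{2p}$, let $Q_x$ consist of the colors picked by $x$ and, if $x\in W_s$, the colors that picked $s$. For $x\notin X_{2p}$, let $Q_x:=\emptyset$. By Lemma~\ref{lem:match} with $T=\{x_1,\dots,x_t\}$, with probability at least $L_k(p)-o(1)$ some edge can be given distinct colors from its lists.

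Finally, condition only on the picks made by the colors. The lists $Q_x$ are then independent, and
\[
\P[i\in Q_x]\le2p\cdot D/k+D\pi=514Dp/k.
\]
Lemma~\ref{lem:lists} completes the proof, with $K=514D$.
\end{proof}

\section{Proof of Theorem~\ref{thm:down}}\label{sec:down}

The next two lemmas share the following setting. Let $\G$ be a family of subsets of a finite set $A$, and let $B_1,\dots,B_n\subseteq A$, with each element in at most $r$ of these sets. Let $W_i$ be a uniformly random subset of $B_i$, and let $Y\subseteq A$ contain each element independently with probability $\rho$. The sets $W_1,\dots,W_n,Y$ are independent. We say that $S$ \emph{misses} $i$ if $S\cap W_i=\emptyset$, and write $\mis(S)$ for the number of indices that $S$ misses. Let $\A(m,d)$ be the event that some $S\in\G$ has $|S\cap Y|\ge m$ and $\mis(S)\le d$.

\begin{lem}\label{lem:reverse}
Let $w:=r+3$ and $2r/n\le\rho\le1$. For all integers $m\ge1$ and $d\ge0$,
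\[
\P\big[\A(0,d)\setminus\A(m,d+wm+2)\big]\le e^{2rm/(\rho n)}\,\frac{d+wm+1}{n}.
\]
\end{lem}

\begin{proof}
We may assume $\G\ne\emptyset$. Denote the event in the lemma by $\Ev$, and put $\Omega:=\A(0,d)$. Write $Y=Y_0\cup Y'$, where $Y_0$ and $Y'$ are independent binomial random subsets of $A$ and $Y'$ has density $r/n$.

A \emph{pair} is $(S,T)$ with $S\in\G$, $T\subseteq S$, and $|T|\le m$. Its score is
\[
v(S,T):=w|T|-\mis(S\setminus T).
\]
Call the pair \emph{admissible} if $T\subseteq Y_0$. Let $v_0$ be the largest score of an admissible pair. Let $N$ be the union of the sets $S\setminus T$ over all admissible pairs with score at least $v_0-2$. We first show that $\Ev$ tends to make $N$ small, and then that a small $N$ forces many missed indices.

\emph{Step 1.} We claim that
\begin{equation}\label{eq:step1}
e^{-2rm/(\rho n)}\,\P[\Ev]\le\P[\Omega\text{ holds and }N\cap Y'=\emptyset].
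\end{equation}
Condition on $W_1,\dots,W_n,Y$ such that $\Ev$ holds. Choose $(S^*,T^*)$ of largest score among the pairs with $T^*\subseteq Y$. Its score is at least $-d$, since $\Omega$ holds. Each element of $Y$ lies in $Y'$ independently with probability $r/(\rho n)\le1/2$. So with probability at least $e^{-2rm/(\rho n)}$ we have $T^*\cap Y'=\emptyset$. In that case $(S^*,T^*)$ is admissible and $v_0=v(S^*,T^*)$.

Suppose that in this case there is some $x\in N\cap Y'$. Then $x\in S\setminus T$ for an admissible pair with $v(S,T)\ge v_0-2\ge-d-2$. Hence $\mis(S)\le\mis(S\setminus T)\le d+wm+2$, and $\Ev$ gives $|T|\le|S\cap Y|<m$. So $(S,T\cup\{x\})$ is a pair with $T\cup\{x\}\subseteq Y$. Since $x$ lies in at most $r$ of the sets $W_i$, its score is at least $v_0-2+w-r>v_0$. This contradicts the choice of $(S^*,T^*)$ and proves~\eqref{eq:step1}.

\emph{Step 2.} Both $N$ and $\Omega$ are independent of $Y'$, and $\sum_i|N\cap B_i|\le r|N|$. By convexity, the right side of~\eqref{eq:step1} equals
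\begin{equation}\label{eq:step2}
\E\big[\one_\Omega(1-r/n)^{|N|}\big]\le\E\big[\one_\Omega2^{-r|N|/n}\big]\le\frac1n\sum_{i=1}^n\E\big[\one_\Omega2^{-|N\cap B_i|}\big].
\end{equation}

\emph{Step 3.} Define $v_i$ and $\Omega_i$ in the same way as $v$ and $\Omega$, but ignoring the index $i$ in $\mis$. Thus $v\le v_i\le v+1$ and $\Omega\subseteq\Omega_i$. Let $N_i$ be the union of the sets $S\setminus T$ over all admissible pairs whose $v_i$-score is within $1$ of the largest admissible $v_i$-score. Then $N_i\subseteq N$, and $(N_i,\Omega_i)$ is independent of $W_i$. Therefore
\begin{equation}\label{eq:step3}
\E\big[\one_\Omega2^{-|N\cap B_i|}\big]\le\E\big[\one_{\Omega_i}2^{-|N_i\cap B_i|}\big]=\P[\Omega_i\text{ holds and }N_i\cap W_i=\emptyset].
\end{equation}

Let $(S_0,T_0)$ be an admissible pair with score $v_0$. Since $v\le v_i\le v+1$, we have $S_0\setminus T_0\subseteq N_i$ for every $i$. So if $N_i\cap W_i=\emptyset$, then $S_0\setminus T_0$ misses $i$. If any $\Omega_i$ holds, then $v_0\ge-d-1$, so $S_0\setminus T_0$ misses at most $d+wm+1$ indices. Thus the event on the right of~\eqref{eq:step3} never holds for more than $d+wm+1$ values of $i$. Together with \eqref{eq:step1} and \eqref{eq:step2}, this proves the lemma.
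\end{proof}

To make the error small for large $m$, we use the following consequence of Talagrand's convex distance inequality~\cite{T95}. Let $\Ev,\Ev'$ be events in a finite product space. Suppose that for each $\omega\in\Ev$ there are at most $s$ coordinates such that every $\omega'\in\Ev'$ differs from $\omega$ in at least $u$ of them. Then $\P[\Ev]\,\P[\Ev']\le e^{-u^2/(4s)}$.

\begin{lem}\label{lem:reverse2}
Let $c:=2r+10$ and $\varepsilon:=(6c)^{-2}$, and let $n$ be large in terms of $r$. If $m$ is an integer with $n^{1/3}\le m\le\varepsilon n$ and $\rho=8rm/(n\log(n/m))$, then
\[
\P\big[\A(0,cm)\setminus\A(m,2cm)\big]\le2cn^{-1/6}.
\]
\end{lem}

\begin{proof}
Note that $2r/n\le\rho\le1$. Put $\Omega:=\A(0,(c+1)m)$ and $\Omega':=\A(2m,(2c-1)m)$. Lemma~\ref{lem:reverse}, with $2m$ and $(c+1)m$ in place of $m$ and $d$, gives
\begin{equation}\label{eq:weak}
\P[\Omega\setminus\Omega']\le2c\sqrt{m/n}\le1/3.
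\end{equation}
Since $\A(0,cm)\subseteq\Omega$ and $\Omega'\subseteq\A(m,2cm)$, this suffices when $m\le n^{2/3}$.

Let $m>n^{2/3}$. Take as coordinates the $n$ sets $W_i$ and the indicators of the events $x\in Y$. A witness $S$ for $\A(0,cm)$ is certified by $W_1,\dots,W_n$. A witness for $\Omega'$ is certified by these sets and $2m$ elements of $S\cap Y$. If at most $m$ of the certifying coordinates change, then $S$ still witnesses $\Omega$ or $\A(m,2cm)$, respectively. So with $\eta:=\exp(-m^2/(8n))\le\exp(-n^{1/3}/8)$ we have
\[
\P[\A(0,cm)]\,\big(1-\P[\Omega]\big)\le\eta\quad\text{and}\quad\P[\Omega']\,\big(1-\P[\A(m,2cm)]\big)\le\eta.
\]
By~\eqref{eq:weak}, one of $1-\P[\Omega]$ and $\P[\Omega']$ is at least $1/3$. Hence the probability in the lemma is at most $3\eta$.
\end{proof}

We also need a simple way to compare weights.

\begin{lem}\label{lem:weights}
Let $V_x$, $x\in X$, be independent random variables in $[0,\infty]$ with $\P[V_x\le z]\le Cz$ for all $z\ge0$. Then they can be coupled with the weights so that $U_x\le CV_x$ for all $x$.
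\end{lem}

\begin{proof}
Let $F_x$ be the distribution function of $V_x$, and set $V_x:=\inf\{z:F_x(z)\ge U_x\}$. If $V_x$ is finite, then $U_x\le F_x(V_x)\le CV_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:down}]
We may assume that $\H\neq\emptyset$ and $n$ is large. Put $P:=2^rp$ and $\gamma:=k/n$. Since an edge meets all $n$ blocks, $\gamma\ge1/r$. Take $c$ and $\varepsilon$ from Lemma~\ref{lem:reverse2}. Let $j_0,\dots,j_1$ be the integers $j$ with $n^{1/3}\le2^j\le\varepsilon n$, and put
\[
\rho_j:=\frac{8r2^j}{n\log(n/2^j)}.
\]
Let $A$ be a binomial random subset of $X$ with density $P$. Given $A$, choose independently uniformly random subsets $W_i\subseteq B_i\cap A$, and binomial random subsets $Y_j\subseteq A$ with densities $\rho_j$.

For $j_0\le j\le j_1+1$, let $\Ev_j$ be the event that some edge $E\subseteq A$ satisfies
\[
\mis(E)\le c2^j\quad\text{and}\quad|E\cap Y_i|\ge2^i\ \text{ for all }j_0\le i<j.
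\]
Consider the elements $x\in A$ that lie in $W_i$ for every $i$ with $x\in B_i$. Each $x\in X$ has this property independently with probability at least $p$, and an edge made of such elements has $\mis(E)=0$. Hence $\P[\Ev_{j_0}]\ge\mu_p(\langle\H\rangle)$.

Condition on $A$ and on the sets $Y_i$ with $i<j$. Apply Lemma~\ref{lem:reverse2} with $m=2^j$ and $Y=Y_j$ to the family of edges $E\subseteq A$ having $|E\cap Y_i|\ge2^i$ for all $j_0\le i<j$. This gives $\P[\Ev_j\setminus\Ev_{j+1}]\le2cn^{-1/6}$. So with probability at least $\mu_p(\langle\H\rangle)-o(1)$ we can choose an edge $E\subseteq A$ with $|E\cap Y_j|\ge2^j$ for all $j_0\le j\le j_1$.

Now let $\theta_x$, $x\in X$, be new independent uniform variables on $[0,1]$. Put $V_x:=\infty$ for $x\notin A$, and
\[
V_x:=P\cdot\min\big(\{\theta_x\}\cup\{\rho_j:x\in Y_j\}\big)\qquad\text{for }x\in A.
\]
These variables are independent. Since $\rho_{j+1}\ge2\rho_j$,
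\[
\P[V_x\le z]\le z+P\sum_{j:\,\rho_j\le z/P}\rho_j\le3z.
\]
By Lemma~\ref{lem:weights} we may assume $U_x\le3V_x$ for all $x$. Let $V_{(m)}$ be the $m$-th smallest value of $V$ on $E$. It remains to prove that, with probability $1-o(1)$,
\begin{equation}\label{eq:goal}
V_{(m)}=O_r\left(\frac{Pm}{n\log(ek/m)}\right)=O_r\big(\gamma p\,\phi(m/k)\big)\qquad\text{for all }\sqrt k\le m\le k.
\end{equation}

We have two estimates. First, $E$ was chosen independently of the $\theta_x$. So by Chernoff's bound, with probability at least $1-\sum_{m\ge\sqrt k}e^{-m/4}=1-o(1)$,
\begin{equation}\label{eq:est1}
V_{(m)}\le2Pm/k\qquad\text{for all }\sqrt k\le m\le k.
\end{equation}
Second, if $\sqrt k\le m\le\varepsilon n/2$, then the integer $j$ with $m\le2^j<2m$ lies in $[j_0,j_1]$, and
\begin{equation}\label{eq:est2}
V_{(m)}\le P\rho_j\le\frac{32rPm}{n\log(n/m)}.
\end{equation}

Note that $\log(ek/m)=\log(e\gamma)+\log(n/m)\le\gamma+\log(n/m)$. If $m\le\varepsilon n/2$ and $\log(n/m)\ge\gamma$, then $\log(ek/m)\le2\log(n/m)$, and \eqref{eq:est2} gives~\eqref{eq:goal}. Otherwise $\log(ek/m)\le2\gamma+\log(2/\varepsilon)=O_r(\gamma)$, and \eqref{eq:est1} gives~\eqref{eq:goal}.
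\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{thm:span}}\label{sec:main}

We begin with four observations.

\emph{Padding.} Let $\H$ have edges of size at most $k$. Add $M$ new elements to $X$, and let $\H^+$ consist of all $k$-sets obtained by adding new elements to an edge of $\H$. Fix $p$ and $k$, and let $M\to\infty$. With probability tending to $1$, every color appears on a new element of weight at most $p$, and $k$ new elements have weight at most $p\phi(1/k)$. So the values of $\mu_p$, $R_k(p)$, and $L_k(p)$ for $\H^+$ tend to those for $\H$. If $\H$ is $(n,r)$-spanning, then so is $\H^+$. Hence Theorems~\ref{thm:up} and~\ref{thm:down} hold for all hypergraphs with edges of size at most $k$.

\emph{Boosting.} Let $f(p)$ be one of $\mu_p(\F)$, $R_k(p)$, and $L_k(p)$. If $b$ is a positive integer and $bp\le1$, then
\begin{equation}\label{eq:boost}
1-f(bp)\le(1-f(p))^b.
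\end{equation}
This is the argument of Bollob\'as and Thomason~\cite{BT}: take $b$ independent copies of the experiment. For $R_k$, apply Lemma~\ref{lem:lists} to the lists of colors with which the elements appear in the copies. For the other two functions, apply Lemma~\ref{lem:weights} to the minimum of the $b$ weights.

\emph{Bounded $k$.} Lemma~\ref{lem:lists} with lists equal to $[k]$ or $\emptyset$, and the definition of lightness, give
\begin{equation}\label{eq:small}
p_c(\F)\le p_c^k(\F)\le kp_c(\F)\quad\text{and}\quad p_c(\F)\le p_k^*(\F)\le p_c(\F)/\phi(1/k).
\end{equation}

\emph{The transversal model.} Let $X':=X\times[k]$ and $p\le1/2$. In $X'_{2p/k}$, each $x\in X$ appears with at least one color with probability at least $1-e^{-2p}\ge p$. Keep one of its colors uniformly at random, and thin the result to density $p$. This shows that the colored set $X_p$ can be coupled as a subset of $X'_{2p/k}$.

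\begin{proof}[Proof of Theorem~\ref{main}]
The inequality $R_k(Kp)\ge L_k(p)-o(1)$ is Theorem~\ref{thm:up} with padding.

For the other inequality, padding lets us assume that $\H=\H_\F$ is $k$-uniform. Let $p\le1/4$. Let $\H'$ be the hypergraph on $X'$ whose edges are the rainbow colorings of edges of $\H$. It is $k$-uniform, and it is $(k,1)$-spanning with blocks $X\times\{i\}$. By the last observation, $X'_{2p/k}$ contains an edge of $\H'$ with probability at least $R_k(p)$. So by Theorem~\ref{thm:down}, with probability at least $R_k(p)-o(1)$ some edge of $\H'$ is $(2C_1p/k,k)$-light.

Put $V_x:=\min_iU_{(x,i)}$. By Lemma~\ref{lem:weights} we may assume $U_x\le kV_x$ for all $x$. The projection of our edge to $X$ is then a $(2C_1p,k)$-light edge of $\H$. Hence $L_k(2C_1p)\ge R_k(p)-o(1)$.

It remains to compare the thresholds. Let $k$ be so large that both error terms are at most $1/4$. If $2Kp_k^*(\F)\le1$, then \eqref{eq:boost} gives $L_k(2p_k^*(\F))\ge3/4$, and so $p_c^k(\F)\le2Kp_k^*(\F)$. If $2Kp_k^*(\F)>1$, the same bound is trivial. The reverse comparison is identical. For bounded $k$ we use~\eqref{eq:small}.
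\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
By \eqref{eq:small} and Theorem~\ref{thm:PP}, we may assume that $k$ is large. We may also assume that all densities below are at most $1/2$, as otherwise the bound being proved is trivial. Put $\Lambda:=\log\frac{ek}{k-\ell+1}$, so that $1\le\Lambda\le\log(e\ell)$. For $p_1\le p_2$, let $\Ev$ be the event that some edge $E\subseteq X_{p_2}$ has $|E\setminus X_{p_1}|\le k/2$. We claim that
\begin{equation}\label{eq:two}
L_k(10p_2+4\Lambda p_1)\ge\P[\Ev]-o(1).
\end{equation}
Condition on $X_{p_1}$ and $X_{p_2}$, and choose such an $E$. The condition in the definition of lightness is automatic for $m\le k-\ell$. It holds for $m>k/4$ because $\phi(1/4)>1/10$. For the remaining $m$ we have $4\Lambda p_1\phi(m/k)\ge4p_1m/k$. Moreover, $k-|E\setminus X_{4p_1m/k}|$ dominates a binomial variable with $k-|E\setminus X_{p_1}|\ge k/2$ trials and success probability $4m/k$. So it is at least $m$ with probability at least $1-e^{-m/4}$. Summing over $m\ge\sqrt k$ proves~\eqref{eq:two}.

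Taking $p_1=p_2=2p_c(\F)$ and using \eqref{eq:boost} and Theorem~\ref{main} gives the second bound.

For the first bound we use one round of the fragment argument of Park and Pham~\cite{PP}. Let $q:=2q(\F)$, $p_1:=2^{14}q$, and $W:=X_{p_1}$. For each edge $E$, choose a smallest set of the form $E'\setminus W$ with $E'$ an edge contained in $E\cup W$. Call it the \emph{fragment} of $E$; it is a subset of $E$. Let $\mathcal U_W$ be the set of fragments of size greater than $\ell/2$, and let $\H_W$ be the set of the other fragments.

If $T$ is a fragment, then by minimality every edge contained in $W\cup T$ contains $T$. So each set $Z$ equals $W\cup T$ for at most $2^\ell$ pairs $(W,T)$. Also $\mu_{p_1}(W)q^{|T|}\le2^{-14|T|}\mu_{p_1}(W\cup T)$. Therefore
\[
\E\sum_{T\in\mathcal U_W}q^{|T|}\le2^\ell2^{-7\ell}\le1/64,
\]
and the sum is at most $1/4$ with probability at least $15/16$.

In that case $\langle\H_W\rangle$ is not $2q$-small. Indeed, a cover showing this would have cost at most $1/4$ at $q$, and together with $\mathcal U_W$ it would show that $\F$ is $q$-small. By Theorem~\ref{thm:PP} and~\eqref{eq:boost}, an independent random set of density $O(q\log(2\ell))$ then contains a member of $\H_W$ with probability at least $15/16$. So $\P[\Ev]\ge7/8$ for some $p_2=O(q\log(2\ell))$. Now \eqref{eq:two} and Theorem~\ref{main} give the first bound.
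\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:span}]
Note that $k\ge\ell\ge n/r$. If $k\ge2\ell$, then every edge contained in $X_p$ is $(4p,k)$-light, since $\phi(1/2)>1/4$. If $k<2\ell$, then Theorem~\ref{thm:down} with padding gives $L_k(2C_r\ell p/n)\ge\mu_p(\F)-o(1)$. In both cases Theorem~\ref{main} gives the inequality for $R_k$, provided $K_r$ is large enough.

For large $n$, the bound on $p_c^k(\F)$ follows from this and~\eqref{eq:boost}. For bounded $n$, it follows from Corollary~\ref{cor:explicit}, because $\Lambda\le\log(e\ell)\le\ell$.
\end{proof}

\section{Applications of Theorem~\ref{thm:span}}\label{sec:appl}

\subsection{Spanning subgraphs -- proofs of Theorems~\ref{thm:graphs} and~\ref{thm:cliques}}
Let $X:=E(G)$. For each vertex of $G$, take the set of edges containing it as a block. Each element lies in $r$ blocks, and each member of $\H$ meets every block. So Theorem~\ref{thm:graphs} follows from Theorem~\ref{thm:span} with $\F=\langle\H\rangle$.

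For Theorem~\ref{thm:cliques} we use the theorem of Johansson, Kahn, and Vu.

\begin{thm}[\cite{JKV}]
For every $s\ge3$ there is a constant $C_0$ such that if $s\mid n$ and $p\ge C_0n^{-2/s}(\log n)^{1/\binom s2}$, then $G(n,p)$ contains a $K_s$-factor with probability $1-o_{n\to\infty}(1)$.
\end{thm}

A $K_s$-factor has $(s-1)n/2$ edges, so Theorem~\ref{thm:graphs} with $G=K_n$ gives Theorem~\ref{thm:cliques}.

\subsection{Sharpness}
Isolated vertices cannot be allowed in Theorem~\ref{thm:graphs}. A matching with $\lfloor n/4\rfloor$ edges appears in $G(n,p)$ at $p=O(1/n)$, while seeing all of $\lfloor n/4\rfloor$ colors requires $p=\Omega(\log n/n)$. The factor $\ell/n$ cannot be improved either.

\begin{prop}
For every integer $d\ge1$ there are arbitrarily large $n$ and graphs $H$ on $n$ vertices, with no isolated vertices and with $k\le dn$ edges, such that the family $\F$ of subgraphs of $K_n$ containing a copy of $H$ satisfies $p_c^k(\F)\ge(d/18)\,p_c(\F)$.
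\end{prop}

\begin{proof}
Let $c$ be large and $b:=\lceil e^{\sqrt c}\rceil$. Let $H$ consist of a core of $c$ vertices and, for each $d$-subset of the core, $b$ further vertices with exactly that neighborhood. Then $n=c+b\binom cd$, $k=d(n-c)$, and $\log n=(1+o(1))\sqrt c$.

Let $p=3\log n/c$, and fix a $c$-set $C$ of vertices of $G(n,p)$. With probability $1-o(1)$, every vertex $u\notin C$ has at least $d+1$ neighbors in $C$. Condition on this, and let $S_u$ be a uniformly random set of $d+1$ of these neighbors. The sets $S_u$ are independent and uniform in $\binom C{d+1}$. By Hall's theorem, $H$ is present if for every $\mathcal T\subseteq\binom Cd$, at most $b|\mathcal T|$ vertices $u$ satisfy $\binom{S_u}d\subseteq\mathcal T$.

This is trivial when $\mathcal T$ is empty or equals $\binom Cd$. Otherwise some $(d+1)$-set contains both a member and a non-member of $\mathcal T$. A uniformly random $d$-subset of $S_u$ is uniform in $\binom Cd$, so
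\[
\P\left[\binom{S_u}d\subseteq\mathcal T\right]\le\frac{|\mathcal T|}{\binom cd}-c^{-d-1}.
\]
By Hoeffding's inequality, the condition fails for $\mathcal T$ with probability at most $\exp(-2(n-c)c^{-2d-2})$. There are at most $2^{c^d}$ choices of $\mathcal T$, so $p_c(\F)\le3\log n/c$.

Now let $p=d\log n/(6c)$. A rainbow copy of $H$ requires a $c$-set $C$ such that all $k$ colors appear on the at most $cn$ pairs meeting $C$. Pass to the transversal model $X'_{2p/k}$. For fixed $C$, the colors are absent independently, each with probability at least $(1-2p/k)^{cn}=n^{-1/3+o(1)}$. Hence $R_k(p)\le n^c\exp(-\sqrt n)=o(1)$, and $p_c^k(\F)\ge d\log n/(6c)$.
\end{proof}

\section{Concluding Remarks}\label{sec:rem}

We mention three questions that our arguments do not settle.

First, we have not optimized the constants, and our method does not locate sharp thresholds. For example, one can ask whether a rainbow $K_s$-factor with exactly $(s-1)n/2$ colors appears at $1+o(1)$ times the uncolored threshold.

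Second, the proof of Theorem~\ref{thm:span} gives a constant $K_r$ that is exponential in $r$. We do not know the right dependence.

Third, Lemma~\ref{lem:lists} and the coupling in Section~\ref{sec:main} show that, for $p\le1/2$, the randomly colored model and the transversal model differ by at most a factor $2$ in $p$. So our results also hold in the transversal model. Han and Yuan~\cite{HY} asked about the more general setting in which each color has its own host. Theorem~\ref{thm:down} needs no symmetry between the blocks, but the proof of Theorem~\ref{thm:up} needs every color to be available on every element, and we do not know what should replace it there.

\appendix

\section{Proof of Lemma~\ref{lem:match}}

If there is no perfect matching, then by Hall's theorem there are non-empty sets $I\subseteq E$ and $J\subseteq[k]$ with no edges between them and with $|I|+|J|=k+1$. Put $a:=|I|$ and $b:=|J|$.

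Suppose that $b\le\delta k/2$. There are $\binom kb\binom k{b-1}\le(ek/b)^{2b}$ choices of $(I,J)$. All picks made by $J$ must land in $E\setminus I$, which has $b-1$ elements. So the probability that such a pair exists is at most
\[
\left[\left(\frac{ek}b\right)^2\left(\frac b{\delta k}\right)^D\right]^b\le\left[\frac{e^22^{3-D}}{\delta^3}\cdot\frac bk\right]^b\le\frac bk\,2^{-b},
\]
provided $D$ is large in terms of $\delta$.

Suppose that $b>\delta k/2$. There are at most $(ek/a)^{2a}$ choices of $(I,J)$. All picks made by $I$ must land in $[k]\setminus J$, which has $a-1\le(1-\delta/2)k$ elements. So the probability that such a pair exists is at most
\[
\left[\left(\frac{ek}a\right)^2\left(\frac ak\right)^3\left(1-\frac\delta2\right)^{D-3}\right]^a\le\frac ak\,2^{-a},
\]
again for large $D$. Summing over $b$ in the first case and over $a$ in the second gives a total of at most $4/k$. \qed

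\end{document}
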